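# A short proof of the classification of minimal prime classes of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oudrar, Pouzet and Zaguia proved that the minimal hereditary classes containing infinitely many prime graphs are eleven explicit classes, together with the classes defined by uniformly recurrent binary words. Their proof rests on the theorem of Chudnovsky, Kim, Oum and Seymour on unavoidable induced subgraphs of large prime graphs. We give a short proof of the whole classification that does not assume that theorem. The eleven exceptional classes are all read off from one family of shortest paths in an auxiliary digraph.

## 1. The theorem and its history

Graphs are simple, and "contains" means "contains as an induced subgraph". Put $e(x,y)=1$ if $x,y$ are adjacent, and $e(x,y)=0$ otherwise. A vertex $y\notin\{x,x'\}$ *separates* $x$ from $x'$ if $e(x,y)\ne e(x',y)$. A vertex is *complete* to a set if it is adjacent to all its members, and *anticomplete* if it is adjacent to none.

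A *module* is a set of vertices no two of which are separated by a vertex outside the set. A graph is *prime* if every module with at least two vertices is the whole vertex set. A hereditary class of finite graphs is *minimal prime* if it contains infinitely many prime graphs, up to isomorphism, but no proper hereditary subclass does. We write $\operatorname{Age}(G)$ for the class of finite graphs contained in $G$.

**Graphs from words.** For a finite or infinite binary word $\mu=\mu_1\mu_2\cdots$, the graph $G_\mu$ has a vertex $0$ and a vertex $j$ for each position $j$ of $\mu$. For $i<j$,

$$
e(i,j)=\begin{cases}\mu_j&\text{if } i=j-1,\\ 1-\mu_j&\text{if } i<j-1.\end{cases}
$$

A *chain of length* $\ell$ is a copy of $G_u$ for a word $u$ of length $\ell$. The complement of a chain is a chain. A *factor* of a word is a finite block of consecutive letters. An infinite word is *uniformly recurrent* if each of its factors occurs in all its sufficiently long factors.

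**The exceptional graphs.** Each graph $F_t$ below consists of $A=\{a_1,a_2,\dots\}$, $B=\{b_1,b_2,\dots\}$ and at most two *extra* vertices, whose neighbourhoods are listed. The last column names the graph in [6] with the same age.

| | $a_ib_j$ is an edge iff | $A$ | $B$ | extra vertices | in [6] |
|---|---|---|---|---|---|
| $F_1$ | $i=j$ | stable | stable | $N(w)=B$ | $G_3$ |
| $F_2$ | $i=j$ | stable | clique | none | $G_4$ |
| $F_3$ | $i=j$ | clique | clique | none | $\overline{G_0}$ |
| $F_4$ | $i\le j$ | stable | stable | none | $G_1$ |
| $F_5$ | $i\le j$ | stable | clique | $N(w)=A$ | $G_5$ |
| $F_6$ | $i\le j$ | stable | clique | $N(w)=B\cup\{z\}$, $N(z)=\{w\}$ | $G_6$ |

A *row* is a pair $\{a_i,b_i\}$. The graph $F_t(n)$ is induced by the first $n$ rows and the extra vertices. Let $\mathcal L$ consist of the ages of the $F_t$ and of their complements. Since $F_5$ and $\overline{F_5}$ have the same age (see Section 2), this is the list of eleven classes in [6].

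**Theorem 1** (Oudrar, Pouzet and Zaguia [6, 7]). *A hereditary class $\mathcal C$ of finite graphs is minimal prime if and only if $\mathcal C\in\mathcal L$ or $\mathcal C=\operatorname{Age}(G_\mu)$ for a uniformly recurrent binary word $\mu$.*

### Previous work

Theorem 1 was announced in [6] and proved in [7], building on work of Pouzet and Zaguia [8] and on Oudrar's thesis [5]. I know of no other proof. For the word classes, [7] develops the theory of modules and embeddings of the graphs $G_\mu$. The main difficulty, the completeness of the list, is settled by quoting Chudnovsky, Kim, Oum and Seymour [3].

After preliminaries on chains, the proof in [3] has three stages.

1. A Ramsey argument gives a desired graph, a large induced matching, or a large half split graph (Proposition 3.1).
2. Induced matchings are handled by induction on chain length, with a ten-colour Ramsey argument at each step (Proposition 4.1).
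3. Half split graphs are handled by a separate argument (Proposition 5.1).

Malliaris and Terry [4] improved the bounds by a proof that retains stages 2 and 3. They also gave an infinitary, model-theoretic version.

### What is new

The contribution is a simpler proof of the same statement. Section 3 replaces the three stages by one argument, with no induction and no separate treatment of induced matchings or half split graphs. The idea is to compare every vertex with the *limit* of the leaves of an infinite star, and to follow shortest paths from the leaves to the centre.

Section 4 checks minimality directly, without classifying modules or embeddings. The only outside tools in the proof of Theorem 1 are the infinite Ramsey theorem for pairs, König's lemma and Zorn's lemma.

Some ingredients have precedents. Lemma 3 adapts the auxiliary digraph of [3, Proposition 2.1]. Sending many chains to a common target appears in [3] and, for permutations, in [2]. Gaps in subgraphs of chains are studied in [1]. The union of prime graphs in Section 5 is taken from [6].

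## 2. Three observations

**(O1)** *A module containing two vertices of a prime induced subgraph contains all of that subgraph.* Indeed, its intersection with the subgraph is a module of the subgraph.

**(O2)** *A hereditary class $\mathcal C$ with infinitely many primes is minimal prime if and only if each $H\in\mathcal C$ is contained in all sufficiently large primes of $\mathcal C$.* Indeed, the members not containing $H$ form a proper hereditary subclass, and every proper hereditary subclass lies in one of this form.

Say that disjoint finite sets $A,B$ form a *staircase* if $A\cup B$ can be listed, alternating between $A$ and $B$, so that $a\in A$ is adjacent to $b\in B$ exactly when $a$ precedes $b$.

**(O3)** *Being a staircase is preserved by exchanging $A$ and $B$, and by complementing the graph. A staircase with more than $2n$ vertices contains $a_1,\dots,a_n\in A$ and $b_1,\dots,b_n\in B$ with $a_ib_j$ an edge iff $i\le j$.* For the first assertion, reverse the list. For the second, take $2n$ consecutive terms starting in $A$.

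In particular, $\overline{F_5(n+1)}$ contains $F_5(n)$, so $F_5$ and $\overline{F_5}$ have the same age.

## 3. Unavoidable subgraphs

**Theorem 2.** *Let $G$ be a countably infinite prime graph. Then $G$ contains arbitrarily long chains, or $\operatorname{Age}(G)$ includes a member of $\mathcal L$.*

Given any function $p:V(G)\to\{0,1\}$, draw an *arrow*

$$
x\to y\quad\text{when}\quad x\ne y\ \text{ and }\ e(x,y)\ne p(y).
$$

One may think of $p$ as the adjacency function of an imaginary vertex. Then $x\to y$ says that $y$ separates $x$ from that vertex. A *sink* is a vertex with no outgoing arrow.

**Lemma 3.** *For every $p$, there is at most one sink, and every non-sink has a directed path to every vertex. Each shortest directed path induces a chain of the same length in $G$.*

*Proof.* If no arrow leaves a set $M$, then $e(x,y)=p(y)$ for all $x\in M$ and $y\notin M$, so $M$ is a module. Two sinks would therefore form a module, which is impossible. The set reachable from a non-sink is a module with at least two vertices, so it is $V(G)$.

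On a shortest path $x_0\to\cdots\to x_\ell$, we have $e(x_{j-1},x_j)=1-p(x_j)$. For $i<j-1$ there is no arrow $x_i\to x_j$, so $e(x_i,x_j)=p(x_j)$. This is a chain. ∎

*Proof of Theorem 2.* Suppose that the chains in $G$ have bounded length. By Lemma 3, so do the shortest directed paths, for every $p$. It suffices to find, for each $n$, some $F_t(n)$ in $G$ or $\overline G$, since one of these twelve outcomes then occurs for infinitely many $n$. Fix $n\ge1$.

**Step 1: an infinite star.** Fix a vertex $r$ and take $p(y)=e(r,y)$. Then $r$ is a sink, so any other vertex reaches all of $G$ in boundedly many steps. Hence some vertex $x$ has infinitely many outgoing arrows. This means that infinitely many vertices separate $x$ from $r$.

By Ramsey's theorem, there is an infinite clique or stable set $S$ to which one of $x,r$ is complete and the other is anticomplete. Replacing $G$ by $\overline G$ if necessary, we obtain

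$$
\text{an infinite stable set } S \text{ and a vertex } v \text{ complete to } S.
$$

**Step 2: paths from the leaves to the centre.** As $G$ is countable, a diagonal argument gives distinct $s_1,s_2,\ldots\in S$ such that $e(s_i,y)$ is eventually constant for each vertex $y$. From now on, use the arrows defined by

$$
p(y)=\lim_{i\to\infty}e(s_i,y).
$$

By this choice,

$$
\text{each vertex receives arrows from only finitely many } s_i. \tag{1}
$$

Discard $s_i$ if it is the sink, and choose a shortest directed path from each remaining $s_i$ to $v$. Passing to a subsequence, we may assume that these paths have a common length $m$, say

$$
s_i=x_i^0\to x_i^1\to\cdots\to x_i^m=v,
$$

and that $p(x_i^k)$ depends only on $k$. By Ramsey's theorem, we may also assume that, for $i<j$, the value $e(x_i^k,x_j^l)$ depends only on $(k,l)$.

The directed distance from $x_i^k$ to $v$ is $m-k$. So vertices with different superscripts are distinct, and

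$$
\text{there is no arrow } x_i^k\to x_j^l \text{ with } l\ge k+2. \tag{2}
$$

For $1\le k\le m$, let $R_k$ be the relation "$x_i^{k-1}\to x_j^k$" between indices $i$ and $j$. It holds when $i=j$. Its truth value is constant for $i<j$, and also for $i>j$. Thus $R_k$ is one of

$$
i=j,\qquad i\le j,\qquad i\ge j,\qquad \text{always}.
$$

By (1), $R_1$ is "$i=j$" or "$i\le j$". On the other hand, $R_m$ is "always". Hence $m\ge2$, and there is a least $k\ge2$ such that $R_k$ is not "$i=j$". Then

$$
R_{k-1}\text{ is “}i=j\text{”},\qquad\text{or}\qquad k=2\text{ and }R_1\text{ is “}i\le j\text{”}. \tag{3}
$$

**Step 3: reading off the graph.** Put

$$
A=\{x_i^{k-2}:1\le i\le n+1\},\qquad B=\{x_i^{k-1}:1\le i\le n+1\}.
$$

By (3), the matrix of $R_{k-1}$ on these indices has distinct rows and distinct columns, so $|A|=|B|=n+1$. By Step 2, each of $A,B$ is a clique or a stable set. Since $p$ is constant on $B$, the arrows from $A$ to $B$ are exactly the edges, or exactly the non-edges, between these sets.

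As $R_k$ is not "$i=j$", one of $x_1^k$ and $x_{n+1}^k$ receives arrows from all of $B$. Call it $w$. By (2), it receives none from $A$. Therefore *$w$ is complete to one of $A,B$ and anticomplete to the other.*

Suppose first that $R_{k-1}$ is "$i=j$". In one of $G,\overline G$, the edges between $A$ and $B$ form a perfect matching. In that graph, if at least one of $A,B$ is a clique, then $A\cup B$ contains $F_2(n)$ or $F_3(n)$. If both are stable, then $A\cup B\cup\{w\}$ contains $F_1(n)$.

Otherwise, (3) shows that $A,B$ form a staircase and that $A\subseteq S$, so $A$ is stable. We apply (O3). If $B$ is stable, we get $F_4(n)$. If $B$ is a clique and $w$ is complete to $A$, we get $F_5(n)$.

In the remaining case, $B$ is a clique, and $w$ is complete to $B$ and anticomplete to $A$. Then $w\ne v$, because $v$ is complete to $S$. So $w$ has a successor $z$ on its path, and by (2),

$$
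e(x,z)=p(z)\ne e(w,z)\qquad\text{for all }x\in A\cup B.
$$

If $p(z)=0$, then $A\cup B\cup\{w,z\}$ contains $F_6(n)$. If $p(z)=1$, it contains $F_6(n)$ in $\overline G$, with the roles of $A$ and $B$ exchanged. ∎

## 4. The listed classes are minimal prime

**Lemma 4.** *If $\mu$ is uniformly recurrent, then $\operatorname{Age}(G_\mu)$ is minimal prime.*

*Proof.* We identify sets of vertices with the subgraphs they induce. By definition, a vertex $j$ separates $j-1$ from every smaller vertex, and separates no two vertices smaller than $j-1$.

*(a) The interval $[0,\ell]$ is prime for all large $\ell$.*

The letters $\mu_1$ and $\mu_2$ recur. Hence, for large $\ell$,

$$
\text{each of the vertices }0,1\text{ separates two vertices of }[0,\ell-2]. \tag{4}
$$

Let $M$ be a module of $[0,\ell]$ whose two least elements are $i<j$. Each vertex $h>j$ separates $h-1$ from $i$, so $M=\{i\}\cup[j,\ell]$.

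Put $O=[0,\ell-2]\setminus M$. The vertex $\ell\in M$ separates no two vertices of $O$. Since $M$ is a module, no vertex of $M$ does. It follows that $i\le1$, since otherwise $i$ separates $i-1$ from $i-2$. We now exclude every $j\ge2$.

- If $j=2$, then $1-i$ is the only vertex outside $M$, contrary to (4).
- If $2<j<\ell$, then $j$ separates $j-1$ from $1-i$, and both lie in $O$.
- If $j=\ell$, then $i$ separates two vertices of $O$, by (4).

So $j=1$ and $M=[0,\ell]$.

*(b) If $X$ is a nonempty finite prime subgraph of $G_\mu$, then $X\setminus\{\min X\}$ is an interval.*

Otherwise some $g\notin X$ has at least two elements of $X$ below it and at least one above it. The elements below $g$ then form a module of $X$, a contradiction.

By (b) and uniform recurrence, every sufficiently large prime subgraph of $G_\mu$ contains a copy of any given $[0,\ell]$. Together with (a) and (O2), this proves the lemma. ∎

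**Lemma 5.** *Every member of $\mathcal L$ is minimal prime.*

*Proof.* Complementation preserves modules, so it suffices to treat $\operatorname{Age}(F_t)$.

*(a) The graph $F_t(n)$ is prime for $n\ge3$.*

Let $q=3$ if $t=3$, and $q=2$ otherwise. For $t=1,\dots,5$, the graph $F_t(q)$ is respectively $P_5$, $P_4$, $\overline{C_6}$, $P_4$, $\overline{P_5}$, and these are prime.

The graph $F_6(2)$ is covered by the induced paths $zwb_1a_1$, $zwb_2a_1$ and $zwb_2a_2$. The pairs lying on none of them are $a_1a_2$, $b_1b_2$ and $b_1a_2$, which are separated by $b_1$, $a_2$ and $w$ respectively. So a module with at least two vertices contains two vertices of one of these paths. By (O1), it contains $z$ and $w$, and hence all three paths. Thus $F_6(2)$ is prime too.

In $F_t(n)$, any $q$ rows together with the extra vertices induce a copy of $F_t(q)$. By (O1), a module with at least two vertices contains such a copy, and so contains a row. It then contains every such copy through that row, and so is the whole graph.

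*(b) Every finite prime subgraph $X$ of $F_t$ with at least $2n+4$ vertices contains $F_t(n)$.*

First, $X$ includes all the extra vertices. For $t=1$, it would otherwise be disconnected. For $t=5,6$, list $X$ in the order $w,a_1,b_1,a_2,b_2,\dots,z$. If an extra vertex were missing, the last vertex of $X$ would be complete or anticomplete to the others, which would form a module.

Suppose $t\le3$. Two vertices of $X$ on the same side, whose row partners are both missing from $X$, would form a module. So $X$ meets at most two rows in exactly one vertex, and it includes at least $n$ whole rows.

Suppose $t\ge4$. List $X\cap(A\cup B)$ in the order $a_1,b_1,a_2,b_2,\dots$. Two consecutive terms on the same side would form a module of $X$. So the terms alternate and form a staircase, and (O3) gives $F_t(n)$.

The lemma follows from (a), (b) and (O2). ∎

## 5. Proof of Theorem 1

Lemmas 4 and 5 give one direction. For the other, let $\mathcal C$ be minimal prime. Every listed class has infinitely many primes, so it suffices to show that $\mathcal C$ *includes* a listed class.

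By (O2), $\mathcal C$ has prime members $H_1\subsetneq H_2\subsetneq\cdots$, each induced in the next. Their union $G$ is countably infinite, is prime by (O1), and satisfies $\operatorname{Age}(G)\subseteq\mathcal C$. By Theorem 2, either $\mathcal C$ includes a member of $\mathcal L$ and we are done, or the set

$$
W=\{u: u\text{ is a finite binary word and }G_u\in\mathcal C\}
$$

is infinite.

In the latter case we use the standard construction of a uniformly recurrent word. The set $W$ is closed under taking factors. An infinite factor-closed set has a word of every length, and there are only finitely many words of each length. So the intersection of a nested family of such sets is again infinite. By Zorn's lemma, $W$ has a minimal infinite factor-closed subset $W'$.

For $u\in W'$, the words of $W'$ avoiding $u$ form a proper factor-closed subset, which is therefore finite. By König's lemma, there is an infinite word $\mu$ with all its prefixes in $W'$. By the preceding observation $\mu$ is uniformly recurrent, and $\operatorname{Age}(G_\mu)\subseteq\mathcal C$. ∎

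## 6. Two complements

Two related known results also follow quickly. Neither is needed for Theorem 1.

The first is the finite theorem of [3], without numerical bounds. The statement in [3] also takes the chain to be prime, which costs one vertex [3, Corollary 2.3]. As in [4], we derive the finite result from an infinite one.

**Corollary 6.** *For each $n$, every sufficiently large finite prime graph contains a chain of length $n$, or some $F_t(n)$, or the complement of some $F_t(n)$.*

*Proof.* Suppose there are arbitrarily large counterexamples. The proof of Lemma 3 applies to every prime graph with at least three vertices. Taking $p=e(r,\cdot)$ shows that each large counterexample has the following first-order property. For all $r\ne x$ and all $y$, there is a sequence $x=x_0,\dots,x_\ell=y$ with $\ell<n$, in which each $x_i$ with $i\ge1$ equals $r$ or separates $x_{i-1}$ from $r$.

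Any graph with this property is prime, since a module containing $r$ and $x$ contains every $x_i$. Omitting finitely many finite graphs is also a first-order property. The compactness and Löwenheim–Skolem theorems now give a countably infinite prime graph omitting all the stated graphs, contrary to Theorem 2. ∎

The second result, from [6, 7], says when two words give the same class.

**Corollary 7.** *For uniformly recurrent $\mu$ and $\nu$, we have $\operatorname{Age}(G_\mu)=\operatorname{Age}(G_\nu)$ if and only if $\mu$ and $\nu$ have the same factors.*

*Proof.* The factors clearly determine the age. Conversely, suppose the ages are equal. The two constant words give a path and its complement, whose ages differ. So, by symmetry, we may assume that $\nu$ is not constant.

Choose $s_0$ so that $[0,s]$ is prime in $G_\mu$ for all $s\ge s_0$, and every factor of $\nu$ of length $s_0-1$ has at least two $0$s and two $1$s. For large $\ell$, let $f$ embed the subgraph $[0,\ell]$ of $G_\mu$ in $G_\nu$.

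Let $s_0\le s<\ell$. By part (b) of the proof of Lemma 4, the set $X_s=f([0,s])$ consists of its least element and an interval $I$ of $s$ vertices. Any vertex to the left of $I$ has at least two neighbours and two non-neighbours in $I$. But $f(s+1)$ has only one neighbour or only one non-neighbour in $X_s$. So it lies to the right of $I$, and part (b) applied to $X_{s+1}$ gives $f(s+1)=\max X_s+1$.

Hence $f(s+1)=f(s)+1$ for $s_0<s<\ell$, and $\mu_{s_0+2}\cdots\mu_\ell$ is a factor of $\nu$. The two words thus share arbitrarily long factors. By uniform recurrence, they have the same factors. ∎

Sturmian words of different slopes are uniformly recurrent and have different sets of factors [9, Chapter 2]. We therefore recover the fact that there are $2^{\aleph_0}$ minimal prime classes.
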